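\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Boundary Harnack Principle for stable
  processes on the Sierpi\'nski carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of St\'os's Boundary Harnack Principle for
  fractional powers of the Laplacian on the Sierpi\'nski carpet. It
  rests on one inequality, the Ikeda--Watanabe formula averaged over
  the radius of a ball, which we apply twice. The proof works for
  every open set and needs no Harnack inequality, cutoff function or
  iteration.
\end{abstract}

\begin{center}
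  {\bf R\'esum\'e}
\end{center}
On donne une preuve courte d'un th\'eor\`eme de St\'os, le principe de
Harnack \`a la fronti\`ere pour les processus stables sur le tapis de
Sierpi\'nski. Elle repose sur une seule in\'egalit\'e, obtenue en
int\'egrant la formule d'Ikeda--Watanabe par rapport au rayon d'une
boule.

\section{Introduction}

Subordinating the Barlow--Bass diffusion \cite{BB} on the Sierpi\'nski
carpet gives a jump process with generator $\Delta^{\alpha/2}$,
$0<\alpha<2$. Its basic potential theory was developed in \cite{BSS}.
St\'os \cite{St} proved the Boundary Harnack Principle for this process
in finite unions of cells, for $\alpha<2(d-1)/d_w$, where $d$ and $d_w$
are the Hausdorff and walk dimensions of the carpet. Following Bogdan
\cite{B}, he compared harmonic measure with the Green function, using
the Harnack inequality, a Carleson estimate and the geometry of cells.

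Later proofs cover arbitrary open sets. Their model is the paper of
Bogdan, Kulczycki and Kwa\'snicki \cite{BKK1} on $\R^N$, where a
harmonic function is shown to be comparable to a mean exit time
multiplied by an integral of the function. This is deduced from two
separate estimates. One is a {\it supremum estimate} for harmonic
functions. The other is an {\it escape estimate}, which bounds the
probability of leaving a ball before leaving the domain by the mean exit
time. Kaleta and Kwa\'snicki \cite{KK} carried out this plan on the
Sierpi\'nski gasket, using the Poisson kernel bounds of \cite{BSS} and
cutoff functions built from splines. Bogdan, Kumagai and Kwa\'snicki
\cite{BKK2} treated a class of processes that includes ours for all
$\alpha\in(0,2)$. They use cutoff functions in the domain of the
generator, duality, and gradual stopping by a multiplicative functional.
Cao and Chen \cite{CC} need neither cutoff functions nor duality; their
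key exit probability estimate is proved by the box method.

The theorem below is therefore known, and our contribution is the proof.
We take the form of the factorization from \cite{BKK1}. Averaging over
the radius of a ball is also an old device. It regularizes the Poisson
kernel in \cite{B,BKK1} and, on $d$-sets with $\alpha<2/d_w$, in
\cite[Section 7.2]{BSS}; this is how \cite{BKK1,KK} obtain the supremum
estimate. In those arguments one averages a formula or a bound for the
Poisson kernel of the {\it ball}, so the domain has already been
discarded and the decay at its boundary has to be proved separately. We
average the Ikeda--Watanabe formula itself and keep the process killed
outside the domain. The resulting inequality (Lemma \ref{average}) gives
first the supremum estimate and then the boundary decay. No escape
estimate and no Poisson kernel bound is needed. The argument works for
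$\alpha<2/d_w$, which contains the whole range of \cite{St}.

\section{Preliminaries}

Let $F_\infty\subseteq[0,1]^2$ be the standard Sierpi\'nski carpet and
let $F=\bigcup_{n\ge0}3^nF_\infty$. Its dimension is $d=\log8/\log3$,
and $\mu$ is the $d$-dimensional Hausdorff measure on $F$. Distances are
Euclidean. Open balls $B(x,\rho)$, closures and complements are taken in
$F$, and all functions are Borel.

Let $X$ be the $\alpha$-stable process on $F$, that is, the
Barlow--Bass diffusion subordinated by an independent $\alpha/2$-stable
subordinator. It is a right-continuous strong Markov process with a
transition density $p(t,x,y)$ with respect to $\mu$. Throughout the
paper we assume that
\[
  \beta:=\alpha d_w/2<1 .
\]
The letter $c$ stands for positive constants depending only on $F$ and
$\alpha$, and $f\asymp g$ means $c^{-1}g\le f\le cg$.

For an open set $U$ put $\tau_U=\inf\{t\ge0:X_t\notin U\}$. A function
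$u:F\to[0,\infty)$ is {\it regular $\alpha$-harmonic} in $U$ if
$u(x)=E^xu(X_{\tau_U})$ for $x\in U$. By the strong Markov property,
$u$ is then regular $\alpha$-harmonic in every open subset of $U$.

We quote three standard facts. The first two are the regularity of the
measure and the estimate of the transition density
\cite[Theorem 3.1]{BSS}: for $x,y\in F$ and $\rho,t>0$,
\begin{gather}
  \mu(B(x,\rho))\asymp\rho^d, \label{vol}\\
  p(t,x,y)\asymp\min\bigl(t^{-d/\beta},\;t\,|x-y|^{-d-\beta}\bigr).
  \label{hk}
\end{gather}
The third is the Ikeda--Watanabe formula \cite{IW}, in the form given in
\cite[Proposition 6.1 and Corollary 6.2]{BSS}: if $U$ is bounded and
open, $x\in U$, and $f\ge0$ vanishes on $\overline U$, then
\begin{equation}\label{iw}
  E^xf(X_{\tau_U})\asymp
  E^x\int_0^{\tau_U}\!\!\int_F\frac{f(y)}{|X_t-y|^{d+\beta}}\,d\mu(y)\,dt .
\end{equation}
The constants here are those comparing the jump kernel with
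$|z-y|^{-d-\beta}$, so they do not depend on $U$.

Summing (\ref{vol}) over dyadic annuli, we get for
$\gamma\in\{\beta,1-\beta\}$
\begin{equation}\label{int}
  \int_{B(x,\rho)}\frac{d\mu(y)}{|x-y|^{d-\gamma}}\le c\rho^{\gamma},
  \qquad
  \int_{B(x,\rho)^c}\frac{d\mu(y)}{|x-y|^{d+\beta}}\le c\rho^{-\beta}.
\end{equation}
Since $\beta<d$, integrating (\ref{hk}) in $t$ gives, for $g\ge0$,
\begin{equation}\label{green}
  E^x\int_0^{\tau_U}g(X_t)\,dt\le
  c\int_U\frac{g(z)}{|x-z|^{d-\beta}}\,d\mu(z).
\end{equation}
In particular $E^x\tau_U<\infty$ for bounded $U$. Also $E^x\tau_U>0$ for
$x\in U$, by right-continuity.

\section{Boundary Harnack Principle}

\begin{thm}[Boundary Harnack Principle]\label{bhp}
  Let $\alpha<2/d_w$. There is a constant $c_0=c_0(F,\alpha)$ with the
  following property. Let $D\subseteq F$ be open, $Q\in F$ and $r>0$. If
  $u,v\ge0$ are regular $\alpha$-harmonic in $D\cap B(Q,2r)$ and vanish
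  on $B(Q,2r)\setminus D$, then
  \[
    u(x)v(x')\le c_0\,u(x')v(x),\qquad x,x'\in D\cap B(Q,r).
  \]
  In particular, if $u(A)=v(A)>0$ for some $A\in D\cap B(Q,r)$, then
  \[
    c_0^{-1}v(x)\le u(x)\le c_0v(x),\qquad x\in D\cap B(Q,r).
  \]
\end{thm}

This contains \cite[Theorem 3.1]{St}. There $\alpha<2(d-1)/d_w$, which
is less than $2/d_w$ because $d<2$; the set $D$ is the interior of a
finite union of cells, $Q\in\partial D$, and $r$ is small; the functions
are positive and equal at a point $A_r(Q)\in D\cap B(Q,r)$; and the
conclusion is stated on $D\cap B(Q,r/27)$, with a constant depending on
$D$.

We first normalize. With $\rho=r/4$, replace $F$ by $(F-Q)/\rho$, the
measure $\mu$ by the image of $\rho^{-d}\mu$, and $X_t$ by
$(X_{\rho^\beta t}-Q)/\rho$. This preserves harmonicity and
(\ref{vol})--(\ref{green}), with the same constants, and we shall use
nothing else about the carpet. So we may assume that $Q=0$ and $r=4$.
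Write
\[
  B_s=B(0,s),\qquad D_s=D\cap B_s,\qquad \tau_s=\tau_{D_s}.
\]
Thus $u$ is regular $\alpha$-harmonic in $D_8$ and vanishes on
$B_8\setminus D$.

Formula (\ref{iw}) says nothing about exits onto the boundary of a ball.
The first lemma disposes of these. It expresses the familiar fact that
the range of a stable process of index less than one has zero length.

\begin{lem}\label{sphere}
  Let $x\in F$. For Lebesgue almost every $s>0$,
  \[
    P^x\bigl[\,|X_t|=s\text{ for some }t\ge0\,\bigr]=0 .
  \]
\end{lem}

\begin{proof}
  The formula $m(I)=E^x\int_0^\infty e^{-t}\ind_I(|X_t|)\,dt$ defines a
  finite measure on $\R$. Its distribution function is differentiable
  almost everywhere, so for almost every $s$ we have
  $m((s-\eps,s+\eps))=O(\eps)$ as $\eps\to0$. Fix such an $s$ and let
  $T=\inf\{t\ge0:|X_t|=s\}$. By right-continuity, $|X_T|=s$ when
  $T<\infty$. Integrating (\ref{hk}) over $B(z,t^{1/\beta})$ shows that
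  $P^z[|X_t-z|<\eps]\ge c$ for all $z\in F$ and $0<t\le\eps^\beta$. The
  strong Markov property at $T$ now gives
  \[
    m((s-\eps,s+\eps))\ge c\,\eps^\beta E^xe^{-T},\qquad 0<\eps<1 .
  \]
  Since $\beta<1$, letting $\eps\to0$ yields $E^xe^{-T}=0$.
\end{proof}

Averaging over the radius will replace the jump kernel by
\[
  k(z,y)=\frac{\min(1,|z-y|)}{|z-y|^{d+\beta}} .
\]
Unlike the jump kernel, this symmetric kernel is integrable. Indeed, by
(\ref{int}) with $\gamma=1-\beta$,
\begin{equation}\label{kint}
  \int_Fk(z,y)\,d\mu(y)\le c,\qquad z\in F .
\end{equation}

\begin{lem}\label{average}
  For $0<a\le7$ and $x\in D_a$,
  \[
    u(x)\le c\,E^x\int_0^{\tau_{a+1}}\!\!
    \int_{|y|>a}k(X_t,y)\,u(y)\,d\mu(y)\,dt .
  \]
\end{lem}

\begin{proof}
  Let $s\in(a,a+1)$ be a radius for which Lemma \ref{sphere} holds. We
  have $u(x)=E^xu(X_{\tau_s})$. If $|X_{\tau_s}|<s$, then
  $X_{\tau_s}\in B_8\setminus D$, where $u=0$. The event
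  $|X_{\tau_s}|=s$ has probability zero. Hence we may apply (\ref{iw})
  with $U=D_s$ and $f(y)=u(y)\ind_{\{|y|>s\}}$. Since $|X_t|<s$ for
  $t<\tau_s$, and $\tau_s\le\tau_{a+1}$, we obtain
  \[
    u(x)\le c\,E^x\int_0^{\tau_{a+1}}\!\!\int_{|y|>a}
    \ind_{\{|X_t|<s<|y|\}}\,\frac{u(y)}{|X_t-y|^{d+\beta}}\,d\mu(y)\,dt .
  \]
  This holds for almost every $s\in(a,a+1)$. Integrate in $s$ and use
  Tonelli's theorem. By the triangle inequality, the set of
  $s\in(a,a+1)$ with $|X_t|<s<|y|$ has length at most
  $\min(1,|X_t-y|)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bhp}]
  Put
  \[
    \Lambda(u)=\int_{|y|\ge6}\frac{u(y)}{|y|^{d+\beta}}\,d\mu(y).
  \]
  We shall prove that
  \begin{equation}\label{fact}
    u(x)\asymp\Lambda(u)\,E^x\tau_5,\qquad x\in D_4 .
  \end{equation}
  Step 1 gives the lower bound. Steps 2 and 3, the two applications of
  Lemma \ref{average}, give the upper bound. Note that
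  \begin{equation}\label{far}
    |y|/6\le|z-y|\le2|y|,\qquad |z|<5,\ |y|\ge6 .
  \end{equation}

  {\sc Step 1.} For $x\in D_4$, (\ref{iw}) and (\ref{far}) give
  \[
    u(x)\ge E^x\bigl[u(X_{\tau_5});\,|X_{\tau_5}|\ge6\bigr]
    \ge c\,\Lambda(u)\,E^x\tau_5 .
  \]

  {\sc Step 2.} We show that
  \begin{equation}\label{sup}
    u(x)\le c\,\Lambda(u),\qquad x\in B_6 .
  \end{equation}
  We may assume $x\in D_6$, as otherwise $u(x)=0$. By Lemma
  \ref{average} with $a=7$ and by (\ref{green}),
  \[
    u(x)\le c\int_{|y|>7}I(y)\,u(y)\,d\mu(y),\qquad\text{where}\quad
    I(y)=\int_{B_8}\frac{k(z,y)}{|x-z|^{d-\beta}}\,d\mu(z).
  \]
  So it suffices to check that $I(y)\le c|y|^{-d-\beta}$ for $|y|>7$. If
  $|y|\ge9$, then $|z-y|\ge|y|/9$ for $z\in B_8$. Thus
  $k(z,y)\le c|y|^{-d-\beta}$, and (\ref{int}) gives the bound. If
  $7<|y|<9$, then $|x-y|>1$, so every $z$ is at distance more than $1/2$
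  from at least one of $x$ and $y$. The integrand is therefore at most
  $c\,k(z,y)+c\,|x-z|^{\beta-d}$, and $I(y)\le c$ by (\ref{kint}) and
  (\ref{int}). This proves (\ref{sup}).

  {\sc Step 3.} Let $z\in B_5$. Using (\ref{sup}) and (\ref{kint}) for
  $|y|<6$, and (\ref{far}) for $|y|\ge6$, we get
  \[
    \int_Fk(z,y)\,u(y)\,d\mu(y)\le c\,\Lambda(u).
  \]
  Since $X_t\in B_5$ for $t<\tau_5$, Lemma \ref{average} with $a=4$
  gives $u(x)\le c\,\Lambda(u)E^x\tau_5$ for $x\in D_4$. This proves
  (\ref{fact}).

  The same estimate holds for $v$. As $0<E^x\tau_5<\infty$ for
  $x\in D_4$, it also shows that $\Lambda(u)$ and $\Lambda(v)$ are finite
  (unless $D_4$ is empty, when there is nothing to prove). For
  $x,x'\in D_4$, both $u(x)v(x')$ and $u(x')v(x)$ are therefore
  comparable to
  \[
    \Lambda(u)\,\Lambda(v)\,E^x\tau_5\,E^{x'}\tau_5 .
  \]
  This is the first assertion. The second follows by taking $x'=A$ and
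  then exchanging $u$ and $v$.
\end{proof}

\begin{rem*}
  The condition $\beta<d-1$ in \cite{St} comes from integrating the
  power $-\beta$ of the distance to a side of a cell, a set of
  codimension $d-1$ in $F$. Averaging over the radius gains a full factor
  $|z-y|$, which is why $\beta<1$ is enough here. We used this condition
  in Lemma \ref{sphere} and in (\ref{kint}). Our argument does not reach
  $\alpha\ge2/d_w$; for that range see \cite{BKK2,CC}. On the other hand,
  it applies unchanged whenever (\ref{vol})--(\ref{iw}) hold with
  $\beta<\min(1,d)$, for instance on unbounded generalized Sierpi\'nski
  carpets.
\end{rem*}

\end{document}
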